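\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem 1}
\newtheorem*{TheoB}{Theorem 2}
\newtheorem*{TheoC}{Theorem 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\UU{{\mathcal U}}
\def\DD{{\mathfrak D}}
\def\pp{{\mathfrak p}}
\def\uu{{\mathbf u}}
\def\one{{\mathbf 1}}
\def\hy{{\hat y}}
\def\<{\langle}
\def\>{\rangle}
\def\ens#1{\left\{ #1 \right\}}
\DeclareMathOperator{\ini}{in}
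\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}

\title[Reddening sequences and Laurent expansions]{Reddening sequences, Laurent expansions and bases of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a skew-symmetrizable matrix has a reddening sequence as soon as one element of its cluster algebra involves a Laurent monomial with all exponents negative. Equivalently, the only obstruction to a reddening sequence is a monomial valuation which is non-negative on every cluster variable. We deduce that every locally acyclic cluster algebra has a reddening sequence, and that a cluster algebra cannot have a basis indexed by all $g$-vectors unless it has one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

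Let $Q$ be a quiver without loops or $2$-cycles. Attach to each vertex $i$ a frozen vertex $i'$ by an arrow $i\to i'$. A sequence of mutations is \emph{reddening} if, at its end, all arrows between frozen and mutable vertices point towards the mutable ones. These sequences go back to Keller \cite{Keller} and Muller \cite{Muller:green}, and the definition extends to skew-symmetrizable matrices. They can be very long, and most existence proofs consist in writing one down.

Cluster algebras were defined by Fomin and Zelevinsky \cite{FZ1} with canonical bases in mind. A cluster algebra $\AA$ is generated over a coefficient ring $\Z\P$ by its \emph{cluster variables}. Each of its elements is a Laurent polynomial in every cluster, and the ring of all elements of the ambient field with this property is the \emph{upper cluster algebra} $\UU\supset\AA$. In this paper $\P$ is a tropical semifield on finitely many generators, and the coefficients are invertible.

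The first bases of cluster algebras of infinite type were built from Chebyshev polynomials \cite{SZ,CZ}. Dupont \cite{Dupont} deformed these polynomials to take coefficients into account, and conjectured a description of two $\Z\P$-bases for every affine quiver. Three general constructions are now available: the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, worked out in affine type in \cite{RS}, the generic bases \cite{Dupont:generic,Qin:bases}, and the triangular bases \cite{Qin:triangular,FL}. All are indexed by the lattice $\Z^n$ of $g$-vectors, and the standard hypothesis under which they are bases of $\UU$ is the existence of a reddening sequence. One would like to know what this hypothesis says about the algebra, and whether bases of $\AA$ of this kind can exist without it.

Several ring-theoretic conditions are known to go together with reddening sequences in examples. One is Muller's \emph{local acyclicity} \cite{Muller:LA}. Another is the equality $\AA=\UU$; see \cite{CLS,Mills} for comparisons. Bucher and Machacek \cite{BM} proved that Banff quivers, which form a recursively defined class of locally acyclic quivers, have reddening sequences. To our knowledge the general locally acyclic case was open. A third condition is that of having \emph{enough global monomials} \cite[Definition 0.11]{GHKK}. It is the weakest of the five conditions compared in \cite[Proposition 0.14]{GHKK}, and it is not shown there to imply that the theta functions form a basis of $\UU$.

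In the other direction, the classical obstruction is that of the Markov quiver, whose cluster variables are all homogeneous of degree one \cite{BFZ}. Our main result is that an obstruction of this kind is always present when there is no reddening sequence, provided that gradings are replaced by valuations.

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix, and let $\AA$ be a cluster algebra with initial exchange matrix $B$ and initial cluster $(x_1,\ldots,x_n)$. We write $f\in\AA$ as $\sum_{m\in\Z^n}a_mx^m$ with $a_m\in\Z\P$, and we call $m$ an \emph{exponent} of $f$ if $a_m\neq0$. For $v\in\R^n$ we set
$$\val_v(f)=\min\ens{m\cdot v\mid m\textrm{ is an exponent of }f}.$$

\begin{TheoA}
The following conditions are equivalent.
\begin{enumerate}
\item The matrix $B$ has a reddening sequence.
\item Some element of $\AA$ has an exponent all of whose coordinates are negative.
\item For every non-zero $v\in\R^n$, there is a cluster variable $x$ with $\val_v(x)<0$.
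\end{enumerate}
\end{TheoA}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are easy, and the content of the theorem is $(3)\Rightarrow(1)$. Condition (3) is the condition of having enough global monomials, read on real tropical points. So this condition is equivalent to the existence of a reddening sequence.

Theorem 1 gives access to reddening sequences through commutative algebra.

\begin{TheoB}
The matrix $B$ has a reddening sequence in each of the following cases.
\begin{enumerate}
\item The cluster algebra $\AA$ is locally acyclic.
\item The extended exchange matrix has full rank, $\AA=\UU$, and $\AA\otimes\C$ is finitely generated with rational singularities.
\end{enumerate}
\end{TheoB}

In fact we prove that having a reddening sequence is a local property on $\Spec\AA$. We also obtain that the usual hypothesis in the theory of bases is necessary.

\begin{TheoC}
Let $\AA$ have principal coefficients.
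\begin{enumerate}
\item If $\AA$ has a $\Z\P$-basis $\ens{b_g\mid g\in\Z^n}$ such that $b_g$ is pointed at $g$, then $B$ has a reddening sequence.
\item The theta functions $\vartheta_g$, $g\in\Z^n$, form a $\Z\P$-basis of $\AA$ if and only if $B$ has a reddening sequence and $\AA=\UU$.
\item If $\AA$ satisfies condition {\rm(3)} of Theorem 1, for instance if it is locally acyclic, then the theta functions form a $\Z\P$-basis of $\UU$.
\end{enumerate}
\end{TheoC}

We do not prove that $\AA=\UU$ alone implies the existence of a reddening sequence. This is left as Conjecture \ref{conj:AU}.

The main tool is a sufficient condition for a vector $q$ to lie in the $g$-vector fan. It says that $q$ is the sum of a strictly positive vector and of a non-negative combination of exponents of $q$-initial forms of cluster monomials. We call such vectors \emph{balanced}. They are the solutions of a variational inequality whose linear part is skew-symmetric, and we follow these solutions as the data vary. The idea is borrowed from the theory of monotone operators and complementary pivoting \cite{Minty,Lemke}. The Laurent phenomenon ensures that the solutions cross only finitely many walls.

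Section \ref{section:monomials} collects the properties of cluster monomials that we use. Section \ref{section:initial} describes their initial forms along the $g$-vector fan. In Section \ref{section:balanced} we show that balanced vectors lie in this fan, and in Section \ref{section:reddening} we deduce Theorem 1. Theorem 2 is proved in Section \ref{section:local}. Section \ref{section:bases} contains the proof of Theorem 3 and two conjectures.

\section{Cluster monomials}\label{section:monomials}

\subsection{Definitions and basic properties}

Let $I=\ens{1,\ldots,n}$. We fix positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$ and set
$$\<m,e\>=\sum_{i\in I}d_im_ie_i\qquad(m,e\in\R^n).$$
Thus $\<Be,e\>=0$ for every $e$. Inequalities between vectors are coordinatewise, and $m>0$ means that all coordinates are positive. We write $\alpha_1,\ldots,\alpha_n$ for the standard basis, $\one$ for their sum, and $[a]_+=\max(a,0)$. For $S\subset I$, we denote by $m_S$ and $B_S$ the restrictions to $S$.

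Seeds are indexed by the vertices $t$ of the $n$-regular tree, with initial vertex $t_0$. We denote by $B_t=(b_{ij;t})$, $x_{i;t}$, $g_{i;t}$ and $c_{i;t}$ the exchange matrix, cluster variables, $g$-vectors and $c$-vectors at $t$. The matrices with columns $g_{i;t}$ and $c_{i;t}$ are $G_t$ and $C_t$. A \emph{reddening sequence} is a path from $t_0$ to a vertex $t$ such that $c_{i;t}\leq0$ for all $i$.

Until Section \ref{section:reddening} we use principal coefficients $y_1,\ldots,y_n$, and we set $\hy^e=x^{Be}y^e$. Every cluster monomial can be written
$$u=x^{g_u}F_u(\hy).$$
The polynomial $F_u$ has non-negative coefficients and constant term $1$, and one of its monomials $y^{\delta_u}$ is divisible by all the others \cite{FZ4,GHKK}. We denote by $\Supp F_u\subset\N^n$ its support and by $\Pi_u$ the convex hull of the support. For other coefficients, the expansion of $u$ is given by the same formula divided by an element of $\P$ \cite[Corollary 6.3]{FZ4}. By positivity there is no cancellation. Hence, for any coefficients, the exponents of $u$ are the vectors $g_u+Be$ with $e\in\Supp F_u$.

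We use the following results.

\medskip\noindent{\bf(A)} \cite{FZ4,NZ,GHKK} Each $c$-vector is non-zero and is either $\geq0$ or $\leq0$. If $t'$ is obtained from $t$ by mutation at $k$ and $\varepsilon$ is the sign of $c_{k;t}$, then
\begin{gather*}
c_{k;t'}=-c_{k;t},\qquad c_{j;t'}=c_{j;t}+[\varepsilon b_{kj;t}]_+c_{k;t}\quad(j\neq k),\\
g_{k;t'}=-g_{k;t}+\sum_i[-\varepsilon b_{ik;t}]_+g_{i;t},\qquad g_{j;t'}=g_{j;t}\quad(j\neq k).
\end{gather*}
Moreover $G_t$ is invertible over $\Z$, and
\begin{equation}\label{eq:duality}
\<g_{i;t},c_{j;t}\>=d_i\delta_{ij},\qquad G_tB_t=BC_t.
\end{equation}

\medskip\noindent{\bf(B)} \cite{GHKK} The cones $\sigma_t=\sum_i\R_{\geq0}\,g_{i;t}$ and their faces form a simplicial fan $\CC(B)$, the \emph{$g$-vector fan}. We denote its support by $|\CC(B)|$. The map $u\mapsto g_u$ is a bijection from cluster monomials to lattice points of $|\CC(B)|$.

\medskip\noindent{\bf(C)} \cite{CGY} For every cone $\sigma$ of $\CC(B)$, there are a vertex $t$ and a subset $S\subset I$ such that $\sigma$ is generated by the $g_{j;t}$ with $j\notin S$, and $c_{k;t}\geq0$ for all $k\in S$. We call $(t,S)$ a \emph{Bongartz completion} of $\sigma$.

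\medskip\noindent{\bf(D)} \cite[Theorems 1.12 and 4.9]{GHKK} (see \cite{Nakanishi} for the present conventions). There is a scattering diagram $\DD(B)$ in $\R^n$. Each wall lies in a hyperplane $\<-,a\>=0$ with $0\neq a\in\N^n$, and carries a power series $f$ in $\hy^a$ with constant term $1$. Crossing the wall fixes the $y_i$ and multiplies $x^m$ by a power of $f$ proportional to $\<m,a\>$. The ordered product $\pp_\gamma$ of these automorphisms along a generic path $\gamma$ depends only on the endpoints of $\gamma$. Up to equivalence, $\DD(B)$ is the only diagram with this property whose incoming walls are the coordinate hyperplanes with the functions $1+\hy_i$. No wall meets the interior of a cone $\sigma_t$. If $\gamma$ goes from the interior of $\sigma_t$ to that of $\sigma_{t_0}$, then
$$\pp_\gamma(x^{g_{i;t}})=x_{i;t}\qquad(i\in I).$$

\medskip\noindent{\bf(E)} \cite{Muller:green,Qin:triangular} The existence of a reddening sequence is invariant under mutation of $B$.

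\begin{lem}\label{lem:red}
The following are equivalent: $B$ has a reddening sequence; $|\CC(B)|$ contains a vector $q<0$; some cluster monomial has $g$-vector $-\one$; $-B$ has a reddening sequence.
\end{lem}
\begin{proof}
By (\ref{eq:duality}), $\sigma_t$ is defined by the inequalities $\<q,c_{j;t}\>\geq0$. Hence, by (A), it contains one vector $q<0$ if and only if all $c_{j;t}$ are $\leq0$, and then it contains all such vectors. This gives the equivalence of the first three conditions. If they hold, then $\sigma_t$ is the negative orthant by (D), so $-C_t$ is a permutation matrix. By \cite[Theorem 1.2]{NZ}, $C_t^{-1}$ is the $C$-matrix of the reversed path starting from $-B_t$. So $-B_t$ has a reddening sequence, and so does $-B$ by (E). The converse follows by symmetry.
\end{proof}

\begin{lem}\label{lem:Laurent}
If a cluster monomial $u$ has an exponent $m$ with $m_k<0$, then $F_u$ involves $y_k$.
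\end{lem}
\begin{proof}
Write $u=\sum_pf_px_k^p$ with $f_p$ independent of $x_k$. The exchange relation at $k$ reads $x_kx_k'=y_kM_++M_-$, where $M_\pm$ are monomials in the other $x_i$. Since $u$ is Laurent in the mutated cluster, $y_kM_++M_-$ divides $f_p$ for $p<0$. A non-zero multiple of this binomial involves $y_k$.
\end{proof}

\subsection{Reversing arrows and removing vertices}

\begin{lem}\label{lem:reverse}
For every cluster monomial $u$ for $B$, there is a cluster monomial $\check u$ for $-B$ with
$$g_{\check u}=g_u+B\delta_u,\qquad F_{\check u}(y)=y^{\delta_u}F_u(y^{-1}).$$
\end{lem}
\begin{proof}
Replacing $(B,y)$ by $(-B,y^{-1})$ does not change the exchange relations. The claim follows by comparing the two separation formulas for $u$; see \cite[Proposition 5.3]{FZ4}.
\end{proof}

The term of $F_{\check u}$ indexed by $\delta_u-e$ gives the exponent $g_{\check u}-B(\delta_u-e)=g_u+Be$. So $u$ and $\check u$ have the same exponents, term by term.

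The next lemma is essentially known; compare \cite{Fei} and the freezing operators of \cite{Qin:analogs}. We include the argument.

\begin{lem}\label{lem:faces}
Let $u$ be a cluster monomial for $B$ and let $S\subset I$.
\begin{enumerate}
\item There is a cluster monomial for $B_S$ with $g$-vector $(g_u)_S$. Its $F$-polynomial is obtained from $F_u$ by setting $y_j=0$ for $j\notin S$.
\item The sum of the terms of $F_u$ having maximal degree in every $y_j$ with $j\notin S$ is $y^aF_{\bar u}$, for some $a\in\N^n$ and some cluster monomial $\bar u$ for $B_S$ with $g_{\bar u}=(g_u+Ba)_S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g_u\in\sigma_t$. By the enough $g$-pairs property of Cao and Li \cite{CL}, the projection of $\sigma_t$ to $\R^S$ lies in a maximal cone of $\CC(B_S)$. This gives the first claim. Setting $y_j=0$ for $j\notin S$ keeps only the walls of $\DD(B)$ whose normal vector is supported on $S$. By the uniqueness in (D), the resulting diagram is equivalent to the inverse image of $\DD(B_S)$, as observed by Muller \cite{Muller:green}. Now compute $u=\pp_\gamma(x^{g_u})$ by (D) in both diagrams.

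(2) Apply (1) to $\check u$. This gives a cluster monomial $w$ for $-B_S$ with $g_w=(g_u+B\delta_u)_S$, and the sum in question is $y^{\delta_u}F_w(y^{-1})$. By Lemma \ref{lem:reverse} for $-B_S$, we can take $\bar u=\check w$ and $a=\delta_u-\delta_w$.
\end{proof}

\section{Initial forms along the $g$-vector fan}\label{section:initial}

For $q\in\R^n$ and a Laurent polynomial $F$ in $y$, let $\ini_qF$ be the sum of the terms $y^e$ of $F$ for which $\<q,e\>$ is maximal.

Throughout this section, $\sigma$ is a cone of $\CC(B)$ with Bongartz completion $(t,S)$, and $q$ is a point of its relative interior. We write $c_k=c_{k;t}$ and $\bar B=(B_t)_S$. The vector $q^t=G_t^{-1}q$ vanishes on $S$ and is positive outside $S$. Define linear maps
\begin{align*}
\iota&:\R^S\to\R^n,&\iota(a)&=\sum_{k\in S}a_kc_k,\\
\pi&:\R^n\to\R^S,&\pi(m)&=(G_t^{-1}m)_S=\left(\<m,c_k\>/d_k\right)_{k\in S}.
\end{align*}
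The kernel of $\pi$ is the span of $\sigma$. By (\ref{eq:duality}) and the positivity of the $c_k$ for $k\in S$, we have
\begin{equation}\label{eq:pi}
\<\pi(m),a\>=\<m,\iota(a)\>,\qquad\pi B\iota=\bar B,\qquad z>0\ \Longrightarrow\ \pi(z)>0.
\end{equation}

\begin{lem}\label{lem:star}
Let $t'$ be obtained from $t$ by mutations in $S$. Then $g_{j;t'}=g_{j;t}$ for $j\notin S$, and the $\pi(g_{k;t'})$ for $k\in S$ are the $g$-vectors obtained from $\bar B$ by the same mutations.
\end{lem}
\begin{proof}
We prove at the same time that, for $k\in S$, the vector $c_{k;t'}$ is the image under $\iota$ of the corresponding $c$-vector for $\bar B$. Everything holds for $t'=t$. As $\iota$ preserves signs, the sign $\varepsilon$ in (A) is the same for the two patterns at each step. The recursions of (A) give the result.
\end{proof}

Let $g_u^t$ and $F_u^t$ be the $g$-vector and $F$-polynomial of a cluster monomial $u$ when $t$ is taken as the initial vertex.

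\begin{prop}\label{prop:initial}
Let $u$ be a cluster monomial.
\begin{enumerate}
\item There is $e_0\in\Z^n$ such that $g_u+Be_0=G_tg_u^t$ and
$$\ini_qF_u=y^{e_0}\,(\ini_{q^t}F_u^t)(y^{c_1},\ldots,y^{c_n}).$$
\item There are $e_u\in\N^n$ and a cluster monomial $\bar u$ for $\bar B$ such that
$$\Supp(\ini_qF_u)=e_u+\iota(\Supp F_{\bar u}),\qquad g_{\bar u}=\pi(g_u+Be_u).$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) The separation formula at $t$ gives, for some $e_0\in\Z^n$,
$$u=y^{e_0}\prod_ix_{i;t}^{(g_u^t)_i}\ F_u^t(\hy_{1;t},\ldots,\hy_{n;t}),\qquad\hy_{j;t}=y^{c_j}\prod_ix_{i;t}^{b_{ij;t}}.$$
Comparing degrees for the grading $\deg(x^my^e)=m-Be$, we get $g_u+Be_0=G_tg_u^t$. Let $\gamma$ be a generic path from the interior of $\sigma_t$ to that of $\sigma_{t_0}$. By (D) and (\ref{eq:duality}),
\begin{equation}\label{eq:transport}
x^{g_u}F_u(\hy)=\pp_\gamma\left(x^{g_u}\hy^{e_0}F_u^t(\hy^{c_1},\ldots,\hy^{c_n})\right).
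\end{equation}

Choose a generic $p>0$. By (\ref{eq:pi}), $q+sp$ is in the interior of $\sigma_t$ for small $s>0$. It is in the interior of $\sigma_{t_0}$ for large $s$. So we can take $\gamma$ of the form $s\mapsto q+sp$. If $\gamma$ crosses a wall with normal $a\geq0$, then $\<q,a\>=-s\<p,a\><0$. Hence $\pp_\gamma$ multiplies every monomial by a series of the form $1+\sum_e\kappa_e\hy^e$, with $\<q,e\><0$ for all $e$ in the sum. The argument of $\pp_\gamma$ in (\ref{eq:transport}) is a Laurent polynomial, so its $q$-initial form is unchanged by $\pp_\gamma$. Since $\<q,C_ta\>=\<q^t,a\>$, the claim follows.

(2) The polynomial $\ini_{q^t}F_u^t$ is the sum of the terms of maximal degree in all $y_j$ with $j\notin S$. By Lemma \ref{lem:faces}(2) for $B_t$, it equals $y^aF_{\bar u}$ with $g_{\bar u}=(g_u^t+B_ta)_S$. Take $e_u=e_0+C_ta$. Then $g_u+Be_u=G_t(g_u^t+B_ta)$, which is mapped by $\pi$ to $g_{\bar u}$.
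\end{proof}

\begin{corol}\label{corol:self}
For every cluster monomial $u$ and every non-zero $e\in\Pi_u$, we have $\<g_u,e\><0$.
\end{corol}
\begin{proof}
Apply Proposition \ref{prop:initial} with $q=g_u$. Then $u$ is a monomial in the cluster at $t$, so $F_u^t=1$ and $e_0=0$. Hence $\ini_qF_u=1$.
\end{proof}

\section{Balanced vectors}\label{section:balanced}

\subsection{Definition and an example}

Let $\uu$ be a finite set of cluster monomials.

\begin{defi}
For $q\in\R^n$, let $\Gamma_\uu(q)$ be the convex cone generated by the vectors
$$g_u+Be,\qquad u\in\uu,\quad e\in\Supp(\ini_qF_u).$$
We say that $q$ is \emph{balanced} for $\uu$ if $q=z+m$ for some $z>0$ and some $m\in\Gamma_\uu(q)$. We denote by $\BB(\uu)$ the set of balanced vectors.
\end{defi}

The aim of this section is the following result.

\begin{theorem}\label{theorem:balanced}
The set $\BB(\uu)$ is contained in the union of finitely many cones of $\CC(B)$.
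\end{theorem}

\begin{exmp}
Let $n=2$ and $b_{12}=-b_{21}=b\geq2$. Let $\uu$ consist of the cluster variables
$$x_1^{-1}x_2^b(1+\hy_1),\qquad x_2^{-1}(1+\hy_2),\qquad x_1^{-1}\left(1+\hy_1(1+\hy_2)^b\right).$$
Take $q=(-1,s)$ with $s>0$. The first two variables contribute $(-1,b)$ and $(b,-1)$ to $\Gamma_\uu(q)$. The third contributes $(-1,0)$ if $s\leq1/b$, and $(b^2-1,-b)$ if $s\geq1/b$. So $q$ is balanced exactly when $s\leq1/b$ or $s>b$. On the other hand, $q$ lies outside $|\CC(B)|$ exactly when $s^2-bs+1\leq0$, and this forces $1/b<s<b$.
\end{exmp}

We first look at balanced vectors which are in the fan or close to it. In the next lemma we keep the notation of Section \ref{section:initial}, and we set $\bar\uu=\ens{\bar u\mid u\in\uu}$.

\begin{lem}\label{lem:project}
For every $q'$ close enough to $q$, we have $\pi(\Gamma_\uu(q'))=\Gamma_{\bar\uu}(\pi(q'))$. In particular, if $q'$ is balanced for $\uu$, then $\pi(q')$ is balanced for $\bar\uu$.
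\end{lem}
\begin{proof}
For $q'$ close to $q$, we have $\ini_{q'}F_u=\ini_{q'}(\ini_qF_u)$ for all $u\in\uu$. By Proposition \ref{prop:initial}(2) and (\ref{eq:pi}), the support of this polynomial is $e_u+\iota(\Supp(\ini_{\pi(q')}F_{\bar u}))$. Moreover $\pi(g_u+B(e_u+\iota(a)))=g_{\bar u}+\bar Ba$. This proves the first claim. The second follows because $\pi$ sends strictly positive vectors to strictly positive vectors.
\end{proof}

\begin{prop}\label{prop:finite}
The set $\BB(\uu)\cap|\CC(B)|$ is contained in the union of finitely many cones of $\CC(B)$.
\end{prop}
\begin{proof}
Let $\Delta$ be an upper bound for the coordinates of the $\delta_u$, $u\in\uu$. Let $\mathcal H$ be the finite arrangement of the hyperplanes $\<-,c\>=0$, where $c\in\Z^n$ is non-zero with all $|c_i|\leq\Delta$. Its relatively open faces will be called cells.

We claim that \emph{if a balanced vector $q$ is in the relative interior of a cone $\sigma$ of $\CC(B)$, then the span of $\sigma$ contains the cell of $q$.} Take a Bongartz completion $(t,S)$ of $\sigma$ and let $k\in S$. By Lemma \ref{lem:project}, $0=\pi(q)$ is balanced for $\bar\uu$. So some $\bar u\in\bar\uu$ has an exponent with negative $k$-th coordinate. By Lemma \ref{lem:Laurent}, there is $a\in\Supp F_{\bar u}$ with $a_k\geq1$. Both $e_u$ and $e_u+\iota(a)$ lie in $\Supp F_u$, and $c_j\geq0$ for all $j\in S$. Therefore
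$$0\leq c_k\leq\iota(a)\leq\delta_u.$$
Thus the span of $\sigma$, which is cut out by the $c_k$ with $k\in S$, is an intersection of hyperplanes of $\mathcal H$. The claim follows.

Let $\rho$ be a cell. The initial forms $\ini_qF_u$ do not depend on $q\in\rho$, so neither does $\Gamma_\uu(q)$. Hence $\rho\cap\BB(\uu)$ is convex. Suppose that it contains a point $q$ of the relative interior of a cone $\sigma$, and let $q'$ be any other point of it. By the claim, the segment $[q,q']$ lies in the span of $\sigma$. If it left the relative interior of $\sigma$, it would contain a balanced vector $q''\in\rho$ in the relative interior of a proper face $\sigma''$ of $\sigma$. The claim applied to $q''$ would put $q$ in the span of $\sigma''$, which is impossible. So $\rho\cap\BB(\uu)\subset\sigma$. There are finitely many cells, and the proposition follows.
\end{proof}

\subsection{A variational inequality}

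For $\lambda\in\R_{\geq0}^{\uu}$, set $g_\lambda=\sum_u\lambda_ug_u$, and let $\Pi_\lambda=\sum_u\lambda_u\Pi_u$ be the Minkowski sum. For $z\in\R^n$ and $e\in\Pi_\lambda$, set
$$q_{z,\lambda}(e)=z+g_\lambda+Be.$$
We define
$$\Sol(z,\lambda)=\ens{e\in\Pi_\lambda\ \middle|\ \<q_{z,\lambda}(e),e-e'\>\geq0\textrm{ for all }e'\in\Pi_\lambda}.$$
The face of $\Pi_\lambda$ on which a linear form is maximal is the weighted sum of the corresponding faces of the $\Pi_u$. Therefore
\begin{equation}\label{eq:VI}
\BB(\uu)=\ens{q_{z,\lambda}(e)\ \middle|\ z>0,\ \lambda\geq0,\ e\in\Sol(z,\lambda)}.
\end{equation}

\begin{lem}\label{lem:VI}
\begin{enumerate}
\item The set $\Sol(z,\lambda)$ is a non-empty convex polytope.
\item Let $(z_s,\lambda_s)$ depend continuously on $s$ in a compact interval. Then the set of pairs $(s,e)$ with $e\in\Sol(z_s,\lambda_s)$ is compact and connected.
\item If $e\in\Sol(z,\lambda)$ and $e'\in\Sol(z+w,\lambda)$, then $\<w,e'-e\>\geq0$.
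\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider the map sending $e\in\Pi_\lambda$ to the point of $\Pi_\lambda$ nearest to $e+q_{z,\lambda}(e)$ for the scalar product $\<-,-\>$. It has a fixed point by Brouwer's theorem, and its fixed points are the elements of $\Sol(z,\lambda)$. Since $\<Be,e\>=0$, the defining inequalities are affine in $e$. It is enough to impose them when $e'$ is a vertex.

(2) The set is closed and bounded. It maps onto the interval with connected fibres by (1), so it is connected.

(3) Adding the two defining inequalities gives $\<w+B(e'-e),e'-e\>\geq0$, and $\<B(e'-e),e'-e\>=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:balanced}}

We argue by induction on $n$, the case $n=0$ being trivial. Enlarging $\uu$, we may assume that it contains $x_1,\ldots,x_n$. By Proposition \ref{prop:finite}, it is enough to show that $\BB(\uu)\subset|\CC(B)|$.

\medskip\noindent\emph{Step 1. Every non-zero $q\in|\CC(B)|$ has a neighbourhood in which all balanced vectors belong to $|\CC(B)|$.}

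We use the notation of Section \ref{section:initial}. Since $q\neq0$, the set $S$ has fewer than $n$ elements. By induction, $\BB(\bar\uu)$ lies in finitely many maximal cones of $\CC(\bar B)$. By Lemma \ref{lem:star}, these are the images under $\pi$ of cones $\sigma_{t_1},\ldots,\sigma_{t_r}$, each having $\sigma$ as a face. Let $q'$ be balanced and close to $q$. By Lemma \ref{lem:project}, $\pi(q')\in\pi(\sigma_{t_l})$ for some $l$. Write $q'$ in the basis $(g_{i;t_l})_{i\in I}$. The coordinates indexed by $S$ are non-negative. The others are close to those of $q$, which are positive. Hence $q'\in\sigma_{t_l}$.

By Proposition \ref{prop:finite}, the closure of $\BB(\uu)\cap|\CC(B)|$ is contained in $|\CC(B)|$. Together with Step 1, this gives
\begin{equation}\label{eq:connected}
\begin{minipage}{0.8\textwidth}
every connected subset of $\BB(\uu)\setminus\ens0$ which meets $|\CC(B)|$ is contained in $|\CC(B)|$.
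\end{minipage}
\end{equation}

\medskip\noindent\emph{Step 2. Let $z>0$ and $\lambda\geq0$ be such that $q_{z,\lambda}$ does not vanish on $\Pi_\lambda$. Then $q_{z,\lambda}(e)\in|\CC(B)|$ for all $e\in\Sol(z,\lambda)$.}

Choose a linear form $\ell$ which is positive on the compact convex set $q_{z,\lambda}(\Pi_\lambda)$. Let $\mu_u$ be the minimum of $\ell$ on $g_u+B\Pi_u$. Then
$$\ell(z)+\sum_u\lambda_u\mu_u>0.$$
As $\mu_{x_i}=\ell(\alpha_i)$, there is $u_0\in\uu$ with $\mu_{u_0}>0$. Let $\lambda_0$ give weight $1$ to $u_0$ and weight $0$ to the other elements of $\uu$. For $s\in[0,1]$, set
$$z_s=sz,\qquad\lambda_s=s\lambda+(1-s)\lambda_0.$$
The form $\ell$ is positive on $q_{z_s,\lambda_s}(\Pi_{\lambda_s})$ for every $s$. So the set $K_s=q_{z_s,\lambda_s}(\Sol(z_s,\lambda_s))$ never contains $0$. For $s>0$ it consists of balanced vectors, by (\ref{eq:VI}).

If $e\in\Sol(0,\lambda_0)$, then the defining inequality for $e'=0$ gives $\<g_{u_0},e\>\geq0$, so $e=0$ by Corollary \ref{corol:self}. Thus $K_0=\ens{g_{u_0}}$, and $g_{u_0}$ is a non-zero point of $|\CC(B)|$. By compactness, $K_{s_0}$ is close to $g_{u_0}$ for small $s_0>0$, and then $K_{s_0}\subset|\CC(B)|$ by Step 1. The union of the $K_s$ for $s\in[s_0,1]$ is connected by Lemma \ref{lem:VI}(2). By (\ref{eq:connected}), we get $K_1\subset|\CC(B)|$.

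\medskip\noindent\emph{Step 3. The general case.}

Let $q=q_{z,\lambda}(e_0)$ with $z>0$ and $e_0\in\Sol(z,\lambda)$. We may assume $q\neq0$. The affine function $e\mapsto\<q_{z,\lambda}(e),q\>$ is positive at $e_0$, so it is positive at some vertex $e_1$ of $\Sol(z,\lambda)$. Choose $w$ such that $\<w,-\>$ attains its maximum on $\Sol(z,\lambda)$ only at $e_1$.

Let $s>0$ tend to $0$ and let $e(s)\in\Sol(z+sw,\lambda)$. By Lemma \ref{lem:VI}(3), $\<w,e(s)-e_1\>\geq0$. Every limit point of the $e(s)$ lies in $\Sol(z,\lambda)$, hence equals $e_1$. So, for small $s$, we have $z+sw>0$ and $q_{z+sw,\lambda}$ does not vanish on $\Sol(z+sw,\lambda)$. Any zero of $q_{z+sw,\lambda}$ in $\Pi_\lambda$ would belong to $\Sol(z+sw,\lambda)$, so there is none.

By Step 2, the balanced vectors $q_{z+sw,\lambda}(e(s))$ lie in $|\CC(B)|$. By Proposition \ref{prop:finite}, so does their limit $q_{z,\lambda}(e_1)$. Finally, the image of the segment $[e_1,e_0]$ under $q_{z,\lambda}$ consists of non-zero balanced vectors. By (\ref{eq:connected}), $q\in|\CC(B)|$. \qed

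\section{Reddening sequences and Laurent expansions}\label{section:reddening}

The cone $\Gamma_\uu(0)$ is generated by all the exponents of the elements of $\uu$.

\begin{prop}\label{prop:main}
If $\Gamma_\uu(0)=\R^n$ for some finite set $\uu$ of cluster monomials, then $B$ has a reddening sequence.
\end{prop}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. We may assume that $\uu$ contains $x_1,\ldots,x_n$.

\emph{There is $q\neq0$ with $\Gamma_\uu(q)=\R^n$.} Choose $\lambda\geq0$ and $e\in\Pi_\lambda$ with $g_\lambda+Be=-\one$. Choose $w\neq0$ with $Bw\leq0$: take $w\in\ker B$ if $B$ is singular, and $w=-B^{-1}\one$ otherwise. Let $s\geq0$ be maximal such that $e'=e+sw$ lies in $\Pi_\lambda$. Then $e'$ is not an interior point of $\Pi_\lambda$, so it maximizes $\<q,-\>$ on $\Pi_\lambda$ for some $q\neq0$. The cone $\Gamma_\uu(q)$ contains the vector $g_\lambda+Be'<0$, and it contains $\alpha_1,\ldots,\alpha_n$. So it equals $\R^n$.

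In particular $q$ is balanced, and $q\in|\CC(B)|$ by Theorem \ref{theorem:balanced}. Let $(t,S)$ be a Bongartz completion of the cone containing $q$ in its relative interior. Then $S\neq I$. We use the notation of Section \ref{section:initial}, and we set $B'=-B_t$.

\emph{The matrix $B'_S$ has a reddening sequence.} By Lemma \ref{lem:project}, $\Gamma_{\bar\uu}(0)=\pi(\Gamma_\uu(q))=\R^S$. By induction, $\bar B$ has a reddening sequence. By Lemma \ref{lem:red}, so does $B'_S=-\bar B$.

\emph{The vector $-q^t$ lies in $|\CC(B')|$.} Regard $\uu$ as a set of cluster monomials for the initial matrix $B_t$. By Proposition \ref{prop:initial}(1) and (\ref{eq:duality}), the cone attached to $q^t$ in this pattern is $G_t^{-1}\Gamma_\uu(q)=\R^n$. Now apply Lemma \ref{lem:reverse} to $B_t$. It gives a set $\check\uu$ of cluster monomials for $B'$. Since $a$ maximizes $\<q^t,a\>$ if and only if $\delta-a$ maximizes $\<-q^t,\delta-a\>$, we get $\Gamma_{\check\uu}(-q^t)=\R^n$. So $-q^t$ is balanced for $\check\uu$, and Theorem \ref{theorem:balanced} applies.

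\emph{The matrix $B'$ has a reddening sequence.} Mutate $B'$ along a reddening sequence of $B'_S$. By Lemma \ref{lem:star}, applied to a face of the initial cone of $\CC(B')$, we obtain a cluster monomial for $B'$ whose $g$-vector $g$ satisfies $g_S=-\one$. The vector $-q^t$ vanishes on $S$ and is negative outside $S$. Hence
$$m=g-Nq^t<0$$
for large $N$. By the previous paragraph, $m$ is a non-negative combination of the $g$-vectors of a finite set $\uu'$ of cluster monomials for $B'$. As $m<0$, we have $\ini_{m/2}F_u=1$ for every $u\in\uu'$, so that $m\in\Gamma_{\uu'}(m/2)$. The equality $m/2=(-m/2)+m$ shows that $m/2$ is balanced for $\uu'$. By Theorem \ref{theorem:balanced} and Lemma \ref{lem:red}, $B'$ has a reddening sequence.

By Lemma \ref{lem:red} and (E), so do $B_t$ and $B$.
\end{proof}

We now allow arbitrary coefficients. The map $\val_v$ is a valuation of the domain $\Z\P[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and it vanishes on the non-zero elements of $\Z\P$.

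\begin{proof}[Proof of Theorem 1]
If (1) holds, then by Lemma \ref{lem:red} some cluster monomial has the exponent $-\one$. This gives (2).

Suppose that (3) fails for some $v\neq0$. Then $\val_v\geq0$ on $\AA$, and $v_i=\val_v(x_i)\geq0$ for all $i$. So $m\cdot v<0$ for every $m<0$, and (2) fails.

Suppose that (3) holds. The convex cone generated by the exponents of all cluster variables then lies in no closed half-space, so it is $\R^n$. Finitely many of these exponents suffice to generate $\pm\alpha_1,\ldots,\pm\alpha_n$. Hence $\Gamma_\uu(0)=\R^n$ for some finite set $\uu$ of cluster variables, and Proposition \ref{prop:main} gives (1).
\end{proof}

\begin{exmp}
For the Kronecker quiver, the bases of \cite{Dupont} are obtained from the cluster monomials and from quantized Chebyshev polynomials in
$$\frac{x_1^2+y_1y_2x_2^2+y_2}{x_1x_2}.$$
This element of $\AA$ has the exponent $(-1,-1)$, so it witnesses condition (2).

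For the Markov quiver, which is the oriented triangle with double arrows, $v=\one$ takes the value $1$ on all cluster variables. The coefficient-free upper cluster algebra contains $(x_1^2+x_2^2+x_3^2)/x_1x_2x_3$, whose cube has the exponent $-\one$. So $\AA$ cannot be replaced by $\UU$ in Theorem 1.

Now attach a fourth vertex to the Markov quiver by one arrow. By Lemmas \ref{lem:red} and \ref{lem:faces}(1), there is still no reddening sequence. The matrix $B$ is invertible, so no non-zero $v$ makes all cluster variables homogeneous. Thus valuations cannot be replaced by gradings.
\end{exmp}

\section{Reddening sequences and the spectrum of a cluster algebra}\label{section:local}

\subsection{Locally acyclic cluster algebras}

For a prime ideal $\pp$ of $\AA$ and a vertex $t$, set
$$S(\pp,t)=\ens{k\in I\mid x_{k;t}\in\pp}.$$

\begin{theorem}\label{theorem:local}
The matrix $B$ has a reddening sequence if and only if, for every prime ideal $\pp$ of $\AA$, there is a vertex $t$ such that $(B_t)_{S(\pp,t)}$ has a reddening sequence.
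\end{theorem}
\begin{proof}
If $B$ has a reddening sequence, then so does every $B_S$, by Lemmas \ref{lem:red} and \ref{lem:faces}(1). So we can take $t=t_0$.

Suppose that $B$ has none. By Theorem 1, there is $v\neq0$ such that $\val_v\geq0$ on $\AA$. The set $\pp=\ens{f\in\AA\mid\val_v(f)>0}$, with the convention $\val_v(0)=\infty$, is a prime ideal. Put $v_{i;t}=\val_v(x_{i;t})$. By positivity of Laurent expansions, there is no cancellation in the exchange relations. So, if $t'$ is the mutation of $t$ at $k$,
\begin{equation}\label{eq:trop}
v_{k;t}+v_{k;t'}=\min\Big(\sum_i[b_{ik;t}]_+v_{i;t},\ \sum_i[-b_{ik;t}]_+v_{i;t}\Big).
\end{equation}

Fix any $t$ and let $S=S(\pp,t)$. If $S$ were empty, (\ref{eq:trop}) would force all the $v_{i;t'}$ to vanish, whereas $v\neq0$. So $v'=(v_{k;t})_{k\in S}$ is a non-zero vector. As $v_{j;t}=0$ for $j\notin S$, along mutations in $S$ the relation (\ref{eq:trop}) is the same as the corresponding relation for the matrix $(B_t)_S$. Hence the values of $\val_{v'}$ on the cluster variables for $(B_t)_S$ are among the $v_{k;t'}$, and they are non-negative. By Theorem 1, $(B_t)_S$ has no reddening sequence.
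\end{proof}

Recall from \cite{Muller:LA} that $\AA$ is \emph{locally acyclic} if $\Spec\AA$ is covered by finitely many open sets of the following kind. Each is defined by the non-vanishing of some variables of one cluster, and freezing these variables gives an acyclic cluster algebra, equal to the corresponding localization of $\AA$.

\begin{proof}[Proof of Theorem 2(1)]
Let $\pp$ be a prime ideal, and choose an open set of the cover containing it. Let $t$ be an acyclic seed of the corresponding frozen cluster algebra. The variables that were frozen do not lie in $\pp$, so $(B_t)_{S(\pp,t)}$ is acyclic. An acyclic matrix has a reddening sequence, obtained by mutating successively at sources \cite{BDP}. So Theorem \ref{theorem:local} applies.
\end{proof}

\subsection{Rational singularities}

In the smooth case, it is shown in \cite[Proposition 0.14]{GHKK} that the hypotheses of Theorem 2(2) give enough global monomials. We extend this to rational singularities by means of the invariant volume form.

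\begin{proof}[Proof of Theorem 2(2)]
Let $X=\Spec(\AA\otimes\C)$. Let $\omega$ be the wedge product of the logarithmic differentials of the initial cluster variables and of the generators of $\P$. Up to sign, $\omega$ has the same expression in every seed.

By the full rank assumption, $\UU$ is the intersection of the Laurent polynomial rings of $t_0$ and of its $n$ neighbours \cite{BFZ}. The same holds after tensoring with $\C$. So the local ring of $X$ at any point of codimension one is a local ring of one of these $n+1$ tori \cite[Theorem 12.3]{Matsumura}. It follows that $\omega$ is regular on the smooth locus of $X$. Since $X$ has rational singularities, $\omega$ is regular on every resolution of $X$ \cite[Section 5.1]{KM}.

Suppose that $B$ has no reddening sequence. The algebra $\AA\otimes\C$ is generated over $\C\P$ by finitely many cluster variables. So the set of $v$ such that $\val_v\geq0$ on it is a rational polyhedral cone. This cone is non-zero by Theorem 1, and therefore contains a primitive integral vector $v$. The valuation $\val_v$ is the order of vanishing along a toric boundary divisor of the initial torus, and $\omega$ has a simple pole along this divisor. As $\val_v$ is divisorial and has a centre on $X$, it corresponds to a divisor on some resolution of $X$. This contradicts the regularity of $\omega$.
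\end{proof}

\section{Bases indexed by $g$-vectors}\label{section:bases}

\subsection{Pointed bases and theta functions}

Let $\AA$ have principal coefficients. An element is \emph{pointed at $g$} if it has the form
$$x^g\Big(1+\sum_{0\neq e\in\N^n}a_e\hy^e\Big),\qquad a_e\in\Z.$$
The theta function $\vartheta_g$ is a series of this form. So are the elements of the generic bases and the classical limits of the elements of the triangular bases.

We use the following case of \cite[Proposition 0.14]{GHKK}. If $\CC(B)$ contains both the positive and the negative orthant, then the $\vartheta_g$ are Laurent polynomials and form a $\Q\P$-basis of $\UU\otimes\Q$. They are pointed with integral coefficients, so they then form a $\Z\P$-basis of $\UU$.

\begin{proof}[Proof of Theorem 3]
(1) The element $b_{-\one}$ has the exponent $-\one$, so Theorem 1 applies.

(3) By Theorem 1, or by Theorem 2(1) in the locally acyclic case, $B$ has a reddening sequence. So $\CC(B)$ contains the negative orthant, and the result just recalled applies.

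(2) If the theta functions form a basis of $\AA$, then $B$ has a reddening sequence by (1). They then form a basis of $\UU$ as well, so $\AA=\UU$. The converse follows from the result recalled above.
\end{proof}

\begin{rmq}
The proof of (1) uses only one element of the basis. Thus, in the absence of a reddening sequence, no element pointed at a vector $g<0$ belongs to $\AA$. This applies to theta functions, to generic cluster characters and to triangular basis elements alike, whenever they are defined.
\end{rmq}

\subsection{Conjectures}

Theorem 2(2) proves the following statement under an assumption on the singularities. The statement is one direction of the relationship between the two properties considered in \cite{CLS,Mills}.

\begin{conj}\label{conj:AU}
If a cluster algebra with principal coefficients is equal to its upper cluster algebra, then it has a reddening sequence.
\end{conj}

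By Theorem 1, it remains to show that a non-zero valuation $\val_v$ which is non-negative on $\AA$ forces the existence of an element of $\UU\setminus\AA$.

Our proof produces a real vector $v$. When $\AA$ is finitely generated it can be chosen integral, as in the proof of Theorem 2(2). We expect the same in general.

\begin{conj}
If $B$ has no reddening sequence, then there is a non-zero $v\in\Z^n$ such that $\val_v$ is non-negative on every cluster variable.
\end{conj}

\end{document}
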